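\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\df}{\operatorname{def}}
\newcommand{\out}{\operatorname{out}}

\title{A sharp spectral Erd\H{o}s--S\'os theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $S_{n,k}=K_k\vee\overline{K_{n-k}}$, and let $S_{n,k}^+$ be $S_{n,k}$ with one extra edge. Cioab\u{a}, Desai and Tait proved that, when $n$ is very large in terms of $k$, these graphs maximize the spectral radius among the $n$-vertex graphs that miss some tree on $2k+2$ and $2k+3$ vertices, respectively. For every $k$ above an absolute constant, we determine the maximum and the extremal graphs for all $n$. In particular, the two parts of their theorem hold exactly when $n\ge 3k+3$ and $n\ge 3k+6$. Below these thresholds, spectral radius greater than $t-2$ forces every tree on $t$ vertices. Together with their theorem, this solves the problem for all but finitely many pairs $(n,k)$ with $k\ge2$.
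\end{abstract}

\section{Introduction}

The Tur\'an problem asks how many edges force a given subgraph. For trees, Erd\H{o}s and S\'os conjectured that average degree greater than $t-2$ forces every tree on $t$ vertices, and $K_{t-1}$ shows that no smaller number works. A proof of their conjecture was found in 2026 by the AI model GPT-6 Astra; see the accounts of Riordan and Scott \cite{RS} and Wood \cite{Wood}.

The spectral version of the problem replaces the average degree by the adjacency spectral radius $\lambda(G)$, which is at least as large. A second construction now competes with the clique. Let $S_{n,k}=K_k\vee\overline{K_{n-k}}$, and let $S_{n,k}^+$ be $S_{n,k}$ with one extra edge. The first graph has no path on $2k+2$ vertices, and the second has no path on $2k+3$ vertices. The following was conjectured by Nikiforov \cite{Nik}.

\begin{theorem}[Cioab\u{a}, Desai and Tait \cite{CDT}]\label{thm:CDT}
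Let $k\ge2$, let $n$ be sufficiently large in terms of $k$, and let $G$ have $n$ vertices.\\
(a) If $\lambda(G)\ge\lambda(S_{n,k})$, then $G$ contains every tree on $2k+2$ vertices or $G\cong S_{n,k}$.\\
(b) If $\lambda(G)\ge\lambda(S^+_{n,k})$, then $G$ contains every tree on $2k+3$ vertices or $G\cong S^+_{n,k}$.
\end{theorem}

The proof in \cite{CDT} needs $n\ge k^{\Omega(k)}$, and we know of no polynomial bound on $n$ in the literature that covers all trees. More is known for special trees and related problems. Hou, Liu, Wang, Gao and Lv \cite{Hou} proved (a) for trees of diameter at most four when $n>2(k+2)^4$. Paths can be treated at every order by Kelmans operations \cite{ALNS,feasible}. Chen, Li, Li, Yu and Zhang \cite{Aalpha} proved an analogue for the $A_\alpha$-matrix, $0<\alpha<1$, with a threshold $O_\alpha(k^4)$ that diverges as one approaches the adjacency case $\alpha=0$. For even cycles, Kuang, Liu, Sun, Wang and Zeng \cite{Kuang} recently obtained a threshold $Ck$ for large $k$. Individual trees, with $n$ large, are studied in \cite{DKK,FLSZ}.

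In this paper we remove the condition on $n$. For $t\in\{2k+2,2k+3\}$, write $S^*_n=S_{n,k}$ if $t$ is even and $S^*_n=S^+_{n,k}$ if $t$ is odd.

\begin{theorem}\label{thm:main}
There is an absolute constant $k_0$ with the following property. Let $k\ge k_0$ and $t\in\{2k+2,2k+3\}$, and let $G$ be a graph on $n\ge t-1$ vertices with
\[
\lambda(G)\ge\max\{t-2,\ \lambda(S^*_n)\}.
\]
Then $G$ contains every tree on $t$ vertices, unless $G\cong S_n^*$, or $\lambda(G)=t-2$ and $G$ has a $(t-2)$-regular component.
\end{theorem}

The bound is attained for every $n$, either by $S^*_n$ or by $K_{t-1}$ together with isolated vertices. Comparing the two gives the exact range of Theorem \ref{thm:CDT}.

\begin{corollary}\label{cor:main}
For $k\ge k_0$ and $n\ge 2k+2$, statement (a) of Theorem \ref{thm:CDT} holds if and only if $n\ge3k+3$, and statement (b) holds if and only if $n\ge3k+6$. Moreover, there is an absolute constant $C$ such that both statements hold for all $k\ge2$ and $n\ge3k+C$.
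\end{corollary}

\section{Organization and Notation}

We write $d_X(v)=|N(v)\cap X|$, $e(X)=e(G[X])$, and $e(X,Y)$ for the number of edges between disjoint sets. For a vector $x$ we write $x(X)=\sum_{v\in X}x_v$. A \emph{connected order} of a tree is an order in which every vertex after the first has exactly one earlier neighbor, its parent. Greedy embeddings follow such an order. Put
\[
\tau=t-2,\qquad \Phi(\mu)=\mu^2-(k-1)\mu-k(n-k).
\]
The eigenvalue equations of the two extremal graphs give
\begin{equation}\label{eq:Phi}
\Phi(\mu)=0\ \text{ at }\mu=\lambda(S_{n,k}),\qquad \Phi(\mu)-\frac{2k}{\mu-1}=0\ \text{ at }\mu=\lambda(S^+_{n,k}),
\end{equation}
and both left-hand sides are increasing for $\mu\ge k$.

Suppose that Theorem \ref{thm:main} fails for infinitely many $k$. For each such $k$ fix a value of $t$ for which it fails, a counterexample $G=(V,E)$ with the least number $n$ of vertices, and a $t$-vertex tree $T\not\subset G$. A component of $G$ with the same spectral radius is again a counterexample. So $G$ is connected, it is not $\tau$-regular, and $n\ge t$. Writing $\lambda=\lambda(G)$, we have $\lambda\ge\tau$ and $\Phi(\lambda)\ge0$.

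Let $\ell$ be the number of leaves of $T$, and let $A,B$ be its color classes, with $|A|\le|B|$ and hence $|A|\le k+1$. Let $x$ be the Perron vector of $G$ with largest entry $1$, and put $\sigma=x(V)\ge\lambda+1$. Let $K$ consist of $k$ vertices with the largest entries, and put $R=V\setminus K$. A \emph{missing pair} is a non-edge with at least one end in $K$, and $M$ is the number of missing pairs. Let $\bar d(v)$ be the number of non-neighbors of $v$ in $K\setminus\{v\}$, and put
\[
Z=\{v\in R:\bar d(v)>k/100\},\qquad \rho=k/\lambda\le1/2.
\]

All asymptotic notation refers to $k\to\infty$ along our sequence of counterexamples, and we pass to subsequences freely. In particular we assume that either $n/k\to\infty$ or $n=O(k)$. In the second case implied constants may depend on $\sup n/k$. We call $G$
\begin{itemize}
\item \emph{nearly regular} if $\lambda=(2+o(1))k$, $n\le(3+o(1))k$, and some nonempty set $X_0$ induces a graph of minimum degree at least $(2-o(1))k$;
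\item \emph{nearly split} if $n\ge(3-o(1))k$, $x(K)=k-o(k)$, $M=o(k\lambda)$, and only $o(k^2)$ missing pairs lie inside $K$.
\end{itemize}

Section \ref{sec:lemmas} collects the embedding tools. In Section \ref{sec:structure} we show that $G$ is nearly regular or nearly split. We exclude the first possibility in Section \ref{sec:regular} and refine the second in Section \ref{sec:split}. The proofs are completed in Section \ref{sec:proof}.

\section{Lemmas from extremal graph theory}\label{sec:lemmas}

\begin{lemma}\label{lem:peel}
Let $X,Y\subset V$ be disjoint, and let $p,q\ge0$ be integers with $|X|\ge p$. If $e(X,Y)>p|Y|+q(|X|-p)$, then there are nonempty $X'\subset X$ and $Y'\subset Y$ such that $d_{X'}>p$ on $Y'$ and $d_{Y'}>q$ on $X'$. Consequently,
\[
e(X,Y)\le p|Y|+q(|X|-p)\qquad\text{whenever }p\ge|A|-1\text{ and }q\ge|B|-1.
\]
\end{lemma}
\begin{proof}
Delete vertices that violate the degree conditions one at a time. If $Y$ becomes empty, or if only $p$ vertices of $X$ remain, then counting deleted and remaining edges gives $e(X,Y)\le p|Y|+q(|X|-p)$. So the process stops earlier. If $p\ge|A|-1$ and $q\ge|B|-1$, we could then embed $T$ greedily, with $A$ in $X'$ and $B$ in $Y'$.
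\end{proof}

The case $L=\emptyset$ of the next lemma is the Erd\H{o}s--S\'os theorem. Our proof is the permutation argument behind that theorem \cite{RS,Wood}, with an extra saving at the leaves. Attwa \cite[Lemma 6]{Attwa} obtained the saving at a single leaf.

\begin{lemma}\label{lem:ES}
If $L\subset X\subset V$ and every vertex of $L$ has degree at least $t-1$ in $G$, then
\[
2e(X)\le\tau|X|-(\ell-1)|L|.
\]
\end{lemma}
\begin{proof}
Let $F$ be a rooted tree and $u\in X$. A set $U\subset X\setminus\{u\}$ \emph{carries $F$ at $u$} if $F$ embeds in $G[U\cup\{u\}]$ with its root at $u$, where we may omit any non-root leaf whose parent is mapped into $L$. Order $X\setminus\{u\}$ uniformly at random, and let $q_F(u,v)$ be the probability that the set of vertices before $v$ does not carry $F$ at $u$. The distribution of this set does not change when $u$ and $v$ are exchanged. Let $Q(F)$ be the sum of $q_F(u,v)$ over ordered adjacent pairs in $X$. We show by induction on $e(F)\ge1$ that
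\begin{equation}\label{eq:Q}
Q(F)\le e(F)|X|-\ell(F)|L|,
\end{equation}
where $\ell(F)$ counts the non-root leaves.

If $F$ is an edge, then $\sum_{v\sim u}q_F(u,v)$ is at most $1$, and it is $0$ for $u\in L$. Next suppose that $e(F)\ge2$ and the root has one child, with subtree $F'$. If $uv$ is an edge and $U\subset X\setminus\{u,v\}$ carries $F'$ at $v$, then $U\cup\{v\}$ carries $F$ at $u$. Hence $q_F(u,v)\le q_{F'}(v,u)+\pi(u,v)$, where $\pi(u,v)$ is the probability that $v$ ends the shortest initial segment carrying $F$ at $u$. Since $\sum_v\pi(u,v)\le1$, we get $Q(F)\le Q(F')+|X|$.

Otherwise $F$ is the union of two smaller trees $F_1,F_2$ sharing only the root. An order counted by $q_F(u,v)$ but not by $q_{F_1}(u,v)$ has the form $(U_1,U_2,v,U_3)$, where $U_1$ is the shortest initial segment carrying $F_1$. Then $U_2$ does not carry $F_2$, so $(U_2,v,U_1,U_3)$ is counted by $q_{F_2}(u,v)$. This map is injective, because $U_1$ is the shortest segment directly after $v$ that carries $F_1$. Thus $Q(F)\le Q(F_1)+Q(F_2)$, and \eqref{eq:Q} follows.

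Now delete a leaf of $T$ and root the remaining tree $F$ at its neighbor. Suppose that $uv$ is an edge of $G[X]$ and that a set avoiding $v$ carries $F$ at $u$. We could use $v$ for the deleted leaf and then restore the omitted leaves greedily, since their parents have degree at least $t-1$. As $T\not\subset G$, it follows that $Q(F)=2e(X)$, and \eqref{eq:Q} gives the lemma.
\end{proof}

\begin{theorem}[Havet, Reed, Stein and Wood \cite{HRSW}]\label{thm:HRSW}
There is $\gamma_0>0$ such that every graph with maximum degree at least $m$ and minimum degree at least $(1-\gamma_0)m$ contains every tree with $m$ edges.
\end{theorem}

A \emph{fractional matching} assigns values $\varphi_{ij}\ge0$ to the edges of a graph so that each \emph{load} $\varphi(i)=\sum_j\varphi_{ij}$ is at most $1$. It is \emph{perfect} if all loads equal $1$. The following decomposition is standard.

\begin{lemma}\label{lem:GE}
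Every graph $\Gamma$ has an independent set $I$, possibly empty, such that $S=N(I)$ can be matched into $I$ and $\Gamma-(I\cup S)$ has a perfect fractional matching.
\end{lemma}
\begin{proof}
Choose an independent set $I$ maximizing $|I|-|N(I)|$. If $S'\subset S$ violated Hall's condition, then $I\setminus N(S')$ would be a better choice. If an independent set $J$ of $\Gamma-(I\cup S)$ had fewer than $|J|$ neighbors there, then $I\cup J$ would be a better choice. By Tutte's criterion \cite{Tutte}, a graph with no such set $J$ has a perfect fractional matching.
\end{proof}

For the last lemma of this section assume that $n=O(k)$. Apply Szemer\'edi's regularity lemma \cite{Sz} with $\varepsilon=\varepsilon(k)$ tending to $0$ sufficiently slowly. We obtain disjoint clusters $V_1,\dots,V_N$ of a common size $b$, with $1/\varepsilon\le N\le\log k$, that cover all but $\varepsilon n$ vertices and form at most $\varepsilon N^2$ pairs that are not $\varepsilon$-regular. Put $\delta=\varepsilon^{1/10}$. Let $w_{ij}$ be the density of $(V_i,V_j)$ if $i\ne j$ and this pair is $\varepsilon$-regular with density at least $\delta$, and let $w_{ij}=0$ otherwise. Let $\Gamma$ be the graph of pairs with $w_{ij}>0$. For a fractional matching $\varphi$ of $\Gamma$ put
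\[
a_{ij}=\frac bk\,w_{ij},\qquad f(i)=\sum_j a_{ij}\,\varphi(j).
\]
We cut the tree as in work on the Loebl--Koml\'os--S\'os conjecture (see \cite{HP}). Fractional matchings anchored at two adjacent clusters are used in greater generality by Davoodi, Piguet, \v{R}ada and Sanhueza-Matamala \cite{DPRS}. We prove the statement we need directly.

\begin{lemma}\label{lem:embed}
Fix $\eta\in(0,1]$. For large $k$ and any $\varphi$, no edge $ij$ of $\Gamma$ has $f(i)\ge2+\eta$ and $f(j)\ge1+\eta$.
\end{lemma}
\begin{proof}
Suppose that $12$ is an edge with $f(1)\ge2+\eta$ and $f(2)\ge1+\eta$. We embed $T$, using the following observation.
\begin{itemize}
\item[$(*)$] Let $w_{ij}>0$. Give each vertex of a forest of order $O(\sqrt k)$ a list of size at least $\delta^4b$, inside $V_i$ for one color class and inside $V_j$ for the other. If there are $O(1)$ different lists, then the forest embeds with every vertex in its list.
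\end{itemize}
Indeed, remove from each list the $O(\varepsilon b)$ vertices with fewer than $\delta^5b/2$ neighbors in some list on the other side, and embed greedily.

Passing to a vertex of the polytope of fractional matchings with the same loads, we may assume that $\varphi$ has at most $N$ nonzero values. Replace all values below $\delta$ by $0$. This changes $f$ by $o(1)$, and now each $i$ lies in at most $1/\delta$ edges with $\varphi_{ij}>0$.

\smallskip\noindent\emph{Cutting the tree.}
Choose $O(\sqrt k)$ vertices of $T$, the \emph{seeds}, including one from each color class, whose removal leaves components of order at most $\sqrt k$, the \emph{shrubs}. Add to the seeds all branch vertices of the smallest subtree containing them. Now each shrub is adjacent to at most two seeds, and $O(\sqrt k)$ shrubs are adjacent to two. If the two seeds of a shrub have different colors, turn the last inner vertex of the path between them into a seed. After that, if the two seeds of a shrub have a common neighbor, turn it into a seed. We still have $O(\sqrt k)$ seeds. Each shrub is now adjacent either to one seed or, through different vertices, to two seeds of the same color.

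The color of their seeds divides the shrubs into two \emph{families}. A vertex of a shrub is \emph{near} if its color differs from that of the shrub's seeds, and \emph{far} otherwise. The vertices of shrubs adjacent to seeds are called \emph{contacts}, and they are near. Attach $\lfloor\eta k/10\rfloor$ new leaves to one seed of each color, so that both families have $\Omega(k)$ vertices. Let $2D\le(2+\eta/5)k+3$ be their total size.

\smallskip\noindent\emph{Distributing the families.}
A \emph{slot} is a pair $(ij,\omega)$ with $ij\in E(\Gamma)$ and $\omega\in[0,1]$. Give the slots the measure $(1-\eta/10)\,b\,\varphi_{ij}\,d\omega$. A set of slots of measure $\mu$ offers room $\mu$ at each of its two ends. An \emph{anchor} $p\in\{1,2\}$ \emph{sees} the end $i$ of the slot $(ij,\omega)$ if $\omega<w_{pi}$. The \emph{capacity} of $p$ on a set of slots is the integral of the number of ends it sees. The total capacities of $1$ and $2$ are at least $2D$ and $D$.

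Regard each family as divisible, with its fixed proportion of near and far vertices. We will give one family to each anchor and distribute it over the slots, with its near part at ends seen by that anchor and the corresponding far part at the opposite ends. On any set of slots reserved for it, an anchor can place an amount of either family equal to its capacity: where it sees both ends, it uses the two orientations equally.

Call a slot \emph{special} if $1$ sees both ends and $2$ sees exactly one. Let $\Omega$ be a set of special slots whose measure $\mu$ is as large as possible subject to $\mu\le D$. In a non-special slot where $2$ sees an end, $1$ sees no more ends than $2$ does. So for each $z\in[0,D-\mu]$ there is a set $\Omega_z$, disjoint from $\Omega$, on which $2$ has capacity $z$ and $1$ has capacity at most $z$.

If a family has size $z\le D-\mu$, give it to $2$ on $\Omega_z$, and give the other family to $1$ on the remaining slots. Otherwise set aside an amount $D-\mu$ of each family. Whichever way the families are assigned, $2$ can place its amount on $\Omega_{D-\mu}$, and $1$ can place its amount outside $\Omega\cup\Omega_{D-\mu}$. The two remainders have total size $2\mu$. Give to $2$ the family whose remainder has the smaller absolute difference between its near and far parts, and spread that remainder evenly over $\Omega$. Spread the other remainder evenly over $\Omega$ too, mixing the two orientations so as to cancel this difference. Both ends are then filled exactly.

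We have obtained, for each family, a probability distribution on ordered pairs $(i,j)$ with $\varphi_{ij}>0$. Let each shrub draw such a pair and assign its near vertices to $V_i$ and its far vertices to $V_j$. Let $n_i$ be the number of vertices assigned to $V_i$, and let $n_{pi}$ count the near vertices among them in the family of anchor $p$. With $c=1-\eta/10$, the bounds
\begin{equation}\label{eq:loads}
n_i\le cb,\qquad n_{pi}\le c\,w_{pi}b,\qquad n_{1i}+n_{2i}\le c\max\{w_{1i},w_{2i}\}\,b
\end{equation}
hold in expectation. Each $i$ is the first coordinate with probability $O(b/k)=O(1/N)$.

\smallskip\noindent\emph{Embedding.}
Fix sets $U_i\subset V_i$ of size $\lceil\delta^2b\rceil$. For an anchor $p$, call $i$ \emph{bad} for $v\in V_p$ if $w_{pi}>0$ and $v$ has fewer than $(w_{pi}-\varepsilon)b$ neighbors in $V_i$ or fewer than $\delta^3b/2$ in $U_i$. All but $2\sqrt\varepsilon\,b$ vertices of $V_p$ have at most $\sqrt\varepsilon N$ bad indices. By $(*)$, embed the forest induced by the seeds on such vertices, with the seeds of each family in the cluster of its anchor.

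Let the shrubs draw their pairs independently, each conditioned on the first coordinate not being bad for its seeds. This multiplies the expectations by at most $1+o(1)$. The variances are $O(k^{3/2})$. By Chebyshev's inequality, in some outcome all $4N$ quantities in \eqref{eq:loads} are within $k^{4/5}=o(\delta b)$ of their means. Then \eqref{eq:loads} holds with $c=1-\eta/20$.

For each shrub with one seed, reserve for its contact a private unused neighbor of the seed's image in $V_i\setminus U_i$, where $V_i$ is the assigned cluster. By \eqref{eq:loads} this can be done greedily, if in each $V_i$ we first treat the family with the smaller $w_{pi}$. Call a vertex of $V_j\setminus U_j$ \emph{free} if it is neither used nor reserved. By \eqref{eq:loads}, every cluster will always have at least $\eta b/30$ free vertices.

As long as some unembedded shrub with one seed and pair $(i,j)$ has a reserved vertex with at least $\delta^4b$ free neighbors in $V_j$, put its contact there and embed the rest of it on free vertices by $(*)$. When this stops, regularity shows that at most $\varepsilon b$ shrubs with one seed remain for each pair $(i,j)$. So at most $\varepsilon b/\delta+O(\sqrt k)=o(\delta^3b)$ contacts assigned to $V_i$ remain. Embed the remaining shrubs one at a time by $(*)$, with each contact on an unused neighbor of its seed in $U_i$ and all other vertices on free vertices. This gives $T\subset G$, a contradiction.
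\end{proof}

\section{Structural results for a minimal counterexample}\label{sec:structure}

We begin with sparse graphs. The use of vertex deletion to bound the least Perron entry follows Nikiforov \cite{NikOdd}.

\begin{lemma}\label{lem:sparse}
If $n/k\to\infty$, then $G$ is nearly split, $\min_vx_v\ge(1-o(1))\rho$, and $x(Z)=o(k)$.
\end{lemma}
\begin{proof}
Lemma \ref{lem:peel} with $p=k$, $q=\tau$ and Lemma \ref{lem:ES} give, for every $X\subset V$,
\begin{equation}\label{eq:vol}
\sum_{v\in X}d(v)\le n\min\{|X|,k\}+2\tau|X|.
\end{equation}
Integrating over the level sets of $x$ gives $\lambda\sigma=\sum_vd(v)x_v\le n\,x(K)+2\tau\sigma$. Since $\Phi(\lambda)\ge0$, we have $k=o(\lambda)$ and
\[
(1-o(1))\lambda\sigma\le n\,x(K)\le kn\le(1+o(1))\lambda^2\le(1+o(1))\lambda\sigma.
\]
Hence $\sigma\sim\lambda\sim\sqrt{kn}$ and $x(K)\sim k$. It follows that $\|x\|_2^2\ge x(K)^2/k+x(R)^2/n\ge(2-o(1))k$.

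By minimality, $\lambda(G-v)\le\lambda(S^*_{n-1})$ for every $v$. By \eqref{eq:Phi}, $\lambda(S_n^*)-\lambda(S^*_{n-1})\sim k/(2\lambda)$. The Rayleigh quotient of the restriction of $x$ to $G-v$ therefore gives
\[
(1-o(1))\frac k{2\lambda}\le\lambda-\lambda(G-v)\le\frac{\lambda x_v^2}{\|x\|_2^2-x_v^2}.
\]
So the least entry $\theta_0$ of $x$ is at least $(1-o(1))\rho$, and $\sigma-n\theta_0=o(\sigma)$.

Integrate again, using $2e(G)\le\tau n$ below level $\theta_0$ and \eqref{eq:vol} above it. We get
\[
\lambda\sigma\le\tau n\theta_0+n\bigl(x(K)-k\theta_0\bigr)+2\tau(\sigma-n\theta_0)=n\,x(K)+(k+o(k))\sigma.
\]
Put $M_x=\sum_v\bar d(v)x_v$. Summing the eigenvalue equations over $K$ gives $(\lambda+1)x(K)=k\sigma-M_x$. Also $(\lambda+1)(\lambda-k)=\Phi(\lambda)+k(n-k-1)\ge kn-k(k+1)$. Multiplying the last display by $\lambda+1$ now yields $nM_x=o(k\lambda\sigma)$, that is, $M_x=o(k^2)$. Finally,
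\[
M\le\frac{M_x}{\theta_0}=o(k\lambda),\qquad x(Z)\le\frac{100M_x}k=o(k),\qquad\sum_{v\in K}\bar d(v)\le M_x+k\bigl(k-x(K)\bigr)=o(k^2).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:dense}
If $n=O(k)$, then $G$ is nearly regular or nearly split.
\end{lemma}
\begin{proof}
Let $\Lambda$ be the largest eigenvalue of $(a_{ij})$. The adjacency matrix of $G$ and the blow-up of $(w_{ij})$ differ by $o(n^2)$ in cut norm. Their entries are bounded, so they differ by $o(n)$ in operator norm. Thus $\Lambda=\lambda/k+o(1)$.

Apply Lemma \ref{lem:GE} to $\Gamma$ and let $H=V(\Gamma)\setminus I$. Give each cluster \emph{mass} $b/k$, and let $m,\iota,s$ be the masses of $H,I,S$, so that $s\le\min\{m,\iota\}$. For $i\in I$ and $u\in H$ put
\[
d(i)=\sum_{v\in S}a_{iv}\le s,\qquad h(u)=\sum_{v\in H}a_{uv}\le m,\qquad r(u)=\frac1\iota\sum_{i\in I}a_{ui}\,d(i)\le s,
\]
with $r=0$ if $I$ is empty. The values $w_{ui}/|I|$ form a fractional matching between $S$ and $I$ with load $d(i)/\iota$ at $i$. Augmenting paths decrease no load, so we can augment this matching until it saturates $S$. Adding a perfect fractional matching of $H\setminus S$, we obtain $\varphi$ with
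\begin{equation}\label{eq:f}
f(i)=d(i)\quad(i\in I),\qquad f(u)\ge h(u)+r(u)\quad(u\in H).
\end{equation}

Put $\kappa=\iota/\Lambda$, and let $y$ be a nonnegative eigenvector of $(a_{ij})$ for $\Lambda$. By the Cauchy--Schwarz inequality,
\[
\sum_{u\in H}\sum_{i\in I}a_{ui}y_uy_i=\frac1\Lambda\sum_{i\in I}\Bigl(\sum_{u\in H}a_{ui}y_u\Bigr)^2\le\kappa\sum_{u\in H}r(u)y_u^2.
\]
So the matrix $(a_{uv})_{u,v\in H}+\kappa\operatorname{diag}(r)$ has largest eigenvalue at least $\Lambda$. A corresponding nonnegative eigenvector $z$ with largest entry $1$ satisfies
\begin{equation}\label{eq:z}
(\Lambda-\kappa r(u))\,z_u\le\sum_{v\in H}a_{uv}z_v\le h(u)\qquad(u\in H).
\end{equation}

Pass to a subsequence on which $\Lambda,m,\iota,s,\kappa$ converge, and from now on use these letters for the limits. Put $\xi=(m-1)/\Lambda$. From $\lambda\ge\tau$ and $\Phi(\lambda)\ge0$ we get $\Lambda\ge2$ and $m+\iota\le\Lambda^2-\Lambda+1$, that is,
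\begin{equation}\label{eq:kappa}
\Lambda-\kappa\ge1+\xi.
\end{equation}
Take any clusters $u=u(k)\in H$ with $z_u\to1$, and any subsequence on which $h(u)\to h$ and $r(u)\to r$. By \eqref{eq:z}, $\Lambda-\kappa r\le h$. We make three observations.

\smallskip\emph{First, $m\ge1$.} Otherwise $h,r\le m$ and \eqref{eq:kappa} give
\[
0\ge\Lambda-\kappa m-m\ge\Lambda(1-m)+m\xi=(1-m)(\Lambda-m/\Lambda)>0.
\]

\emph{Second, $h+r\le2$.} Otherwise, by \eqref{eq:f} and Lemma \ref{lem:embed}, all neighbors $v$ of $u$ have $f(v)\le1+o(1)$. For the neighbors in $I$ this implies $r\le1$. For a neighbor $v\in H$, since $\kappa\le\Lambda-1$, it implies
\[
\Lambda-\kappa r(v)\ge\Lambda(1-r(v))+r(v)\ge\max\{1,\Lambda h(v)\}-o(1),
\]
and so $z_v\le1/\Lambda+o(1)$ by \eqref{eq:z}. Now \eqref{eq:z} at $u$ gives $1+\xi\le\Lambda-\kappa r\le m/\Lambda=\xi+1/\Lambda$, which is false.

\smallskip\emph{Third, $r\le1$.} Otherwise $s\ge r>1$ and $r\le2$. From $\Lambda-\kappa r\le2-r$ and \eqref{eq:kappa} we get $(\kappa-1)(r-1)\ge\xi$, so
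\begin{equation}\label{eq:r}
(\iota-\Lambda)(r-1)\ge m-1\ge s-1>0.
\end{equation}
Hence $\iota\ge\Lambda+s-1\ge s+1$. We may assume that $|A|/k\to1-\beta$ and $|B|/k\to1+\beta$, where $0\le\beta\le1$. Apply Lemma \ref{lem:peel} with $p=|A|$ and $q=|B|$ to the unions of the clusters in $S$ and in $I$. It gives
\[
\iota r\le(1-\beta)\iota+(1+\beta)(s-1+\beta)=\iota+s-1-\beta(\iota-s-\beta)\le\iota+s-1,
\]
which contradicts \eqref{eq:r}.

\smallskip
These observations show that equality holds throughout the chain
\begin{equation}\label{eq:chain}
2-r\le(1-r)\Lambda+r(1+\xi)\le\Lambda-\kappa r\le h\le2-r.
\end{equation}
By \eqref{eq:z}, it follows also that $\sum_{v\in H}a_{uv}(1-z_v)\to0$.

Suppose that $m>1$. Then \eqref{eq:chain} forces $r=0$ and $\Lambda=h=2$, so $n\le(3+o(1))k$. Let $H_\alpha=\{v\in H:z_v\ge1-\alpha\}$. Since $u$ was arbitrary, for each $\alpha>0$ there is $\alpha'\in(0,\alpha)$ such that, for large $k$, every $u\in H_{\alpha'}$ has $\sum_{v\in H_\alpha}a_{uv}\ge2-\alpha$. Fix $\alpha_0>0$ and iterate to get $\alpha_0>\alpha_1>\cdots$. For some $j=O(1/\alpha_0)$, the set $H_{\alpha_j}\setminus H_{\alpha_{j+1}}$ has mass at most $\alpha_0$. Then all weighted degrees inside the nonempty set $H_{\alpha_{j+1}}$ are at least $2-2\alpha_0$. Let $\alpha_0\to0$ slowly. By regularity, all but $o(k)$ vertices in the union of these clusters have at least $(2-o(1))k$ neighbors in the union. Deleting the exceptions shows that $G$ is nearly regular.

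Suppose that $m=1$. Then $h\le1$, so \eqref{eq:chain} forces $h=r=1$ and $\iota=\Lambda(\Lambda-1)\ge2$. Thus $n\ge(3-o(1))k$. All $v\in H$ outside a set of mass $o(1)$ have $z_v=1-o(1)$, and therefore $h(v)=1-o(1)$. Since $r=1$, all $i\in I$ outside a set of mass $o(1)$ have $d(i)=1-o(1)$. So $G$ differs in $o(k^2)$ pairs from a copy of $S_{n,k}$. All but $o(k)$ vertices of its $k$-clique satisfy $\lambda x_v\ge\sigma-o(k)$, and so have $x_v=1-o(1)$. All but $o(k)$ of the other vertices have degree $k+o(k)$, and so have $x_v\le1/2+o(1)$. Hence this clique differs from $K$ in $o(k)$ vertices, and $G$ is nearly split.
\end{proof}

\section{Nearly regular graphs}\label{sec:regular}

In this section we assume that $G$ is nearly regular, so $n\le1.51t$. Put $\gamma=\min\{10^{-6},\gamma_0/2\}$. Call a nonempty set $X$ \emph{dense} if $G[X]$ has minimum degree at least $(1-2\gamma)t$. For a dense set $X$ we have
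\begin{equation}\label{eq:maxdeg}
d_X(v)\le\tau\qquad\text{for all }v\in V,
\end{equation}
since otherwise Theorem \ref{thm:HRSW} applies to $G[X\cup\{v\}]$. Put $\df(u)=\tau-d_X(u)\ge0$ and $\df(X)=\sum_{u\in X}\df(u)$, and let $L(X)$ be the set of vertices of $X$ with degree at least $t-1$ in $G$. Lemma \ref{lem:ES} says that
\begin{equation}\label{eq:L}
(\ell-1)|L(X)|\le\df(X).
\end{equation}
This is effective when $T$ has many leaves. For the other trees we use absorption by switching, in the spirit of \cite{BMPP}. An \emph{$X$-cherry} is a path on three vertices with its ends in $X$ and its center outside $X$.

\begin{lemma}\label{lem:cherry}
If $\ell\le t/100$ and $X$ is dense, then $s:=t-1-|X|\ge1$, and there are no $s+1$ disjoint $X$-cherries. Consequently all but at most $s$ vertices outside $X$ have at most $2s+1$ neighbors in $X$.
\end{lemma}
\begin{proof}
The last sentence follows by taking a maximal family of disjoint cherries. Suppose that the first assertion fails. If $s\ge1$, fix $s+1\le2\gamma t$ disjoint cherries. If $s=0$, fix an edge leaving $X$, which exists because $G$ is connected and $n\ge t$. If $s<0$, fix nothing. We will embed $T$ using the $\max\{0,t-|X|\}$ fixed vertices outside $X$, with all other vertices in $X$.

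Any two vertices of $X$ have at least $0.48t$ common neighbors in $X$. Choose $q=\lceil t/1000\rceil$ triples $(a,b,c)$, with all entries independent and uniform among the non-fixed vertices of $X$. A triple is \emph{useful} for $(p,w)\in X^2$ if $b\in N(p)$ and $a,c\in N(b)\cap N(w)$. This has probability at least $(0.99/1.51)(0.47/1.51)^2>0.06$. By Chernoff's bound, with probability $1-o(1)$ every pair has at least $0.05q$ useful triples. The expected number of pairs of equal entries is less than $0.005q$, so with probability at least $1/2$ there are at most $0.01q$. Take an outcome with both properties. Discard the triples involved in a coincidence and those that are not paths. We are left with disjoint paths $abc$, the \emph{absorbers}, of which at least $0.03q>2\gamma t$ are useful for each pair.

Root $T$ at a leaf, and take a subtree $T_1$ on $\lfloor t/4\rfloor$ vertices containing the root. Delete from $T_1$ its leaves, the neighbor of the root, and all vertices whose degree in $T$ is not $2$. We delete at most $3\ell+1$ vertices and leave at most $3\ell$ paths. These contain at least $(t/4-15\ell-2)/5\ge t/100$ disjoint paths on five vertices. Assign one of these to each absorber and each fixed cherry, which is to be the image of its three middle vertices. If $s=0$, put the root and its neighbor on the fixed edge, with the root outside $X$. Embed the rest of $T_1$ greedily in $X$. Each vertex needs a common neighbor of at most two vertices of $X$, and at most $t/4$ vertices must be avoided.

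Continue greedily in $X$ until fewer than $2\gamma t$ vertices of $T$ remain. To add one more vertex, let $p\in X$ be the image of its parent and let $w\in X$ be unused. Take an absorber $abc$ that is useful for $(p,w)$ and has not yet been switched. Move the tree vertex at $b$, which has degree $2$ in $T$, to $w$, and put the new vertex at $b$. Repeating this step embeds $T$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:flat}
The set $X=\{v:x_v\ge1-\gamma\}$ is dense and satisfies $|X|\ge t-o(k)$ and $\|x-\mathbf 1_X\|_1=o(k)$.
\end{lemma}
\begin{proof}
We first show that $e(X_0,V\setminus X_0)=o(k^2)$. If $\ell\le t/100$, this follows from Lemma \ref{lem:cherry}, in which $s=o(k)$. Otherwise $\df(X_0)=o(k^2)$ and \eqref{eq:L} give $|L(X_0)|=o(k)$, and at most $\df(X_0)+n|L(X_0)|$ edges leave $X_0$.

Since $|V\setminus X_0|\le(1+o(1))k$, summing the eigenvalue equations over $V\setminus X_0$ now gives $x(V\setminus X_0)=o(k)$. With \eqref{eq:maxdeg} and $\tau\le\lambda$ we get, for every vertex $v$,
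\[
\sum_{u\in N(v)\cap X_0}(1-x_u)\le\lambda(1-x_v)+o(k).
\]
Let $U$ be the neighborhood in $X_0$ of a vertex with entry $1$. Then $|U|\ge(2-o(1))k$ and $\sum_{v\in U}(1-x_v)=o(k)$. Every vertex of $X_0$ has at least $(1-o(1))k$ neighbors in $U$. Summing the last display over $v\in U$ therefore gives $\sum_{u\in X_0}(1-x_u)=o(k)$. Thus $\|x-\mathbf 1_{X_0}\|_1=o(k)$, and $X$ differs from $X_0$ in $o(k)$ vertices. Finally,
\begin{equation}\label{eq:dX}
d_X(v)=\lambda x_v+o(k)=\tau x_v+o(k)\qquad\text{for all }v\in V,
\end{equation}
so $X$ is dense.
\end{proof}

\begin{lemma}\label{lem:notregular}
The graph $G$ is not nearly regular.
\end{lemma}
\begin{proof}
Otherwise take $X$ from Lemma \ref{lem:flat} and put $\out(u)=x(N(u)\setminus X)\le x(V\setminus X)=o(k)$. Summing the eigenvalue equations over $X$ gives
\begin{equation}\label{eq:balance}
0\le(\lambda-\tau)\,x(X)=\sum_{u\in X}\bigl(\out(u)-\df(u)x_u\bigr).
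\end{equation}

Suppose that $\ell\le t/100$, and let $s=t-1-|X|\ge1$. Every $u\in X$ has $\df(u)\ge s$, so $\sum_{u\in X}\df(u)x_u\ge s(t-o(k))$. On the other hand, Lemma \ref{lem:cherry} and \eqref{eq:maxdeg} give
\[
\sum_{u\in X}\out(u)=\sum_{w\notin X}d_X(w)x_w\le s(1-\gamma)\tau+(2s+1)\,o(k).
\]
This contradicts \eqref{eq:balance}.

Suppose that $\ell>t/100$. We claim that each $u\in X\setminus L(X)$ contributes at most $-\frac\gamma2\df(u)$ to \eqref{eq:balance}. Such a vertex has at most $\df(u)$ neighbors outside $X$, so $\out(u)\le(1-\gamma)\df(u)$. This proves the claim if $x_u\ge1-\gamma/2$. If $x_u<1-\gamma/2$, then $\df(u)=\Omega(k)$ by \eqref{eq:dX}, and the claim follows from $\out(u)=o(k)$. Each $u\in L(X)$ contributes at most $o(k)-\frac\gamma2\df(u)$. By \eqref{eq:L},
\[
0\le o(k)|L(X)|-\frac\gamma2\df(X)\le-\frac\gamma4\df(X).
\]
So $\df(X)=0$ and $L(X)=\emptyset$. Then $X$ spans a $\tau$-regular component of $G$, a contradiction.
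\end{proof}

\section{Nearly split graphs}\label{sec:split}

By Lemmas \ref{lem:sparse}, \ref{lem:dense} and \ref{lem:notregular}, $G$ is nearly split. Put $g=1+\lceil M/\lambda\rceil=o(k)$, and note that $|R|\ge(2-o(1))k$ and $|R|\ge\lambda/2$. Let $K_0$ be the set of vertices of $K$ with at most $|R|/100$ non-neighbors in $R$, and let $P=\{v\in R:\bar d(v)\le200g\}$. Then $|K\setminus K_0|\le200g$ and $|R\setminus P|\le|R|/100$. Hence
\begin{equation}\label{eq:body}
d_P\ge0.98|R|\ \text{ on }K_0,\qquad d_{K_0}\ge k-400g\ \text{ on }P.
\end{equation}

\begin{lemma}\label{lem:cover}
Every vertex cover of $T$ has more than $0.9k$ vertices, and $k-400g<|A|\le|B|\le k+403g$.
\end{lemma}
\begin{proof}
Let $C$ be a cover with $|C|\le0.9k$. The set $U=\{v\in V:\bar d(v)\le k/200\}$ contains all but $o(n)$ vertices, and all but $o(k)$ vertices of $K$ lie in $U$ and have degree at least $0.99n$. Let $K'$ consist of $|C|+\lceil k/100\rceil$ of the latter. Each vertex of $U$ has at least $|C|$ neighbors in $K'$. Each vertex of $K'$ has at least $0.98n-|K'|\ge t-|C|$ neighbors in $U\setminus K'$. So $T$ embeds greedily, with $C$ in $K'$ and the other vertices in $U\setminus K'$, a contradiction.

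In particular $|B|<1.1k+3$. By \eqref{eq:body}, if $|A|\le k-400g$ we could embed $A$ in $K_0$ and $B$ in $P$. The bound on $|B|$ follows.
\end{proof}

\begin{lemma}\label{lem:matching}
The graph $G[R\setminus Z]$ has no matching with $2q$ edges, where $q=803g$.
\end{lemma}
\begin{proof}
Call a neighbor of a leaf of $T$ a \emph{support}. If there are at least $k/100$ supports, then $T$ has $k/100$ disjoint pendant edges. Otherwise consider the tree formed by the non-leaves of $T$. By Lemma \ref{lem:cover} it has more than $0.9k$ vertices, and its leaves are supports. Deleting its branch vertices and all supports removes fewer than $k/50$ vertices and leaves fewer than $k/50$ paths. So $T$ has $k/10$ disjoint paths $v_1\dots v_5$ consisting of vertices of degree $2$. In either case, call the $\Omega(k)$ disjoint edges or paths \emph{gadgets}.

Split $T$ into $O(1)$ edge-disjoint subtrees with at most $k/2$ vertices each. Only $O(1)$ vertices lie in more than one of them. So one subtree $T_1$ contains $2q$ gadgets together with all their neighbors. Choose $q$ of these whose leaves, or whose vertices $v_2,v_4$, all lie in the same color class. Form a set $C$ from that class by deleting these $q$ leaves, or by replacing each of these $q$ pairs $v_2,v_4$ with $v_3$. Then $C$ is independent and $|C|\le k-400g$. The graph $T-C$ consists of isolated vertices and $q$ disjoint edges, and these edges lie in $T_1$ together with all their neighbors.

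Suppose that the matching exists, and mark one end of each of its edges. At most $k/50$ vertices of $K$ are adjacent to fewer than $q$ marked ends. Delete them from $K_0$ to obtain $K'$. Every vertex of $R\setminus Z$ has more than $k/2$ neighbors in $K'$. Embed $T_1$ greedily, starting in $C$. Send the vertices of $C$ to $K'$, the edges of $T-C$ to matching edges, each entered at its marked end, and the other vertices to unmatched vertices of $P$. By \eqref{eq:body} we can finish greedily, with the rest of $C$ in $K_0$ and the rest of $T-C$ in $P$. This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:JY}
There is a partition $R=J\cup Y$ with $Z\subset J$ and $|J|=O(g)$, such that $Y$ is independent and $0.98\rho\le x_u\le(1+o(1))\rho$ for all $u\in Y$.
\end{lemma}
\begin{proof}
Let $J_0$ be the vertex set of a maximal matching in $G[R\setminus Z]$, so $|J_0|=O(g)$. Put $J=J_0\cup Z$ and $Y=R\setminus J$. If $n=O(k)$, then $|Z|\le100M/k=O(g)$. With Lemma \ref{lem:sparse}, this shows that $x(Z)=o(k)$ in both cases. For $u\in Y$ we thus have $x(K)-k/100\le\lambda x_u\le k+o(k)$, as required.

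It remains to bound $|Z|$ when $n/k\to\infty$. By Lemma \ref{lem:sparse}, each $v\in Z$ satisfies
\[
(1-o(1))k\le\lambda x_v\le0.99k+o(k)+(1+o(1))\rho\,d_Y(v),
\]
so $d_Y(v)\ge\lambda/200$. Lemma \ref{lem:peel} gives $e(K\cup Z,Y)\le k|Y|+\tau|Z|$, and hence $e(Z,Y)\le M+\tau|Z|$. Since $\tau=o(\lambda)$, we get $|Z|=O(M/\lambda)$.
\end{proof}

Next we show that the missing pairs at $Y$ pay for almost all edges inside $R$. Put $M_Y=\sum_{u\in Y}\bar d(u)$.

\begin{lemma}\label{lem:count}
We have $e(J,Y)\le M_Y+O(g^2)$.
\end{lemma}
\begin{proof}
Put $q=400g+|J|+1$ and $h=3q+802g$. We first find a connected order of $T$ in which the set $A_1$ of the last $q$ vertices of $A$ has $|N(A_1)|\le h$. If $A$ contains $q$ leaves, put them last. Otherwise any connected order works, because $\sum_{a\in A}(d_T(a)-2)=t-1-2|A|\le802g$ and fewer than $q$ terms are negative.

Let $W=K\cup J$, and split $Y$ into ten nearly equal parts $Y_i$. Since $e(K,Y)=k|Y|-M_Y$, it suffices to show that $e(W,Y_i)\le k|Y_i|+h|J|$ for each $i$. If this fails, Lemma \ref{lem:peel} gives nonempty sets $W'\subset W$ and $Q\subset Y_i$ with $d_{W'}\ge k+1$ on $Q$ and $d_Q>h$ on $W'$. Note that $|W\setminus W'|<|J|$. Put $K'=K_0\cap W'$ and $P'=(P\cap Y)\setminus Y_i$. Every vertex of $P'\cup Q$ has at least $k+1-q\ge|A\setminus A_1|$ neighbors in $K'$. By \eqref{eq:body}, every vertex of $K'$ has at least $1.7k\ge|B|$ neighbors in $P'$. So $T$ embeds greedily in our order, with
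\[
A\setminus A_1\to K',\qquad A_1\to W',\qquad N(A_1)\to Q,\qquad B\setminus N(A_1)\to P'.
\]
This is a contradiction.
\end{proof}

We now compare $G$ with the copy of $S_{n,k}$ whose $k$-clique is $K$, by a form of the double eigenvector method of Rowlinson \cite{Row}. Let $y$ equal $1$ on $K$ and $\rho$ on $R$. The adjacency matrix of that copy sends $y$ to $\lambda y-(\Phi(\lambda)/\lambda)\mathbf 1_K$. Expanding $x^{\mathsf T}A(G)y=\lambda x^{\mathsf T}y$ and dividing by $\rho$ gives
\begin{equation}\label{eq:compare}
0\le\frac{x(K)}k\,\Phi(\lambda)\le\sum_{uv\in E(G[R])}(x_u+x_v)-\sum_{uw\text{ missing}}\Bigl(x_w+\frac{x_u}\rho\Bigr).
\end{equation}
Here each missing pair is written once, with $w\in K$. We call the terms of the first sum \emph{gains} and those of the second \emph{costs}.

\begin{lemma}\label{lem:bounded}
We have $M=O(1)$ and $e(R)=O(1)$.
\end{lemma}
\begin{proof}
Let $\theta=\min_{w\in K}x_w\ge\max_{v\in R}x_v$. By Lemma \ref{lem:JY}, an edge between $J$ and $Y$ gains at most $\theta+0.51$, while a missing pair meeting $Y$ costs at least $\theta+0.98$. The edges inside $J$ gain $O(g^2)$ in total. Every missing pair costs $\Omega(1)$: if $n=O(k)$ then $\theta\ge0.98\rho=\Omega(1)$, and otherwise $x_u/\rho\ge1-o(1)$ by Lemma \ref{lem:sparse}. So \eqref{eq:compare} and Lemma \ref{lem:count} give
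\[
0\le O(g^2)-0.47M_Y-\Omega(1)\,(M-M_Y).
\]
Since $M=o(\lambda^2)$, we have $g^2=O(1+M^2/\lambda^2)=O(1)+o(M)$. Hence $M=O(1)$. Then $g=O(1)$, and Lemmas \ref{lem:JY} and \ref{lem:count} give $e(R)=O(1)$.
\end{proof}

When $M=0$, the next lemma is essentially the final embedding step of \cite{CDT}.

\begin{lemma}\label{lem:exact}
If $t=2k+2$, then $e(R)=0$. If $t=2k+3$, then $e(R)\le M+1$.
\end{lemma}
\begin{proof}
Let $K^*\subset K$ and $R^*\subset R$ consist of the vertices that lie in no missing pair. They omit only $O(1)$ vertices. Since $K$ is completely joined to $R^*$ and $|R^*|\ge1.9k$, we must have $|A|=k+1$.

Consider the first and last edges of a longest path of $T$. They are disjoint pendant edges, and each of their two supports has just one non-leaf neighbor. By Lemma \ref{lem:cover} and K\H{o}nig's theorem, some matching of $T$ covers all but $0.2k+3$ vertices. It covers at most one leaf at each support, so the degrees of our two supports sum to at most $0.2k+7$.

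Suppose that deleting $j\in\{1,2\}$ of these two leaves from a color class leaves a set $C$ of size $k$. Then $G[R]$ has no $j$ disjoint edges. Otherwise we could map the $j$ pendant edges to them, the other neighbors of their supports to $K^*$, the rest of $C$ to $K$, and the remaining vertices to $R^*$.

If $t$ is even, both classes have size $k+1$, so we can take $j=1$, and $e(R)=0$. If $t$ is odd, we can take $j=1$ when one of the two leaves is in $A$, and $j=2$ when both are in $B$. So the edges of $G[R]$, if any, form a star or a triangle. Moreover, no $v\in R$ has two neighbors in $R^*$. Indeed, $A$ has a vertex $a$ of degree at most $2$, and we could map $a$ to $v$, the rest of $A$ to $K$, and $B$ to $R^*\setminus\{v\}$. Thus at most one leaf of the star, or one vertex of the triangle, lies in $R^*$. This gives $M\ge e(R)-1$.
\end{proof}

\section{Proofs of Theorem \ref{thm:main} and Corollary \ref{cor:main}}\label{sec:proof}

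\begin{proof}[Proof of Theorem \ref{thm:main}]
We continue with our sequence of counterexamples. For $w\in K$ we have $(\lambda+1)x_w\ge\sigma-M$, so $x_w=1-o(1)$ by Lemma \ref{lem:bounded}. For $u\in R$ the same lemma gives $\lambda x_u=x(K)+O(1)$, so $x_u=(1+o(1))\rho$. In \eqref{eq:compare}, every gain is therefore $(2+o(1))\rho$ and every cost is at least $2-o(1)$.

Put $j=t-2k-2\in\{0,1\}$. Since $\lambda\ge\lambda(S_n^*)$, \eqref{eq:Phi} gives $\Phi(\lambda)\ge2j\rho$. By \eqref{eq:compare} and Lemma \ref{lem:exact},
\[
2j\rho\le2\rho(M+j)-2M+o(1).
\]
As $\rho\le1/2$, this forces $M=0$. Then $e(R)\le j$, so $G$ is a subgraph of $S^*_n$. Since $S_n^*$ is connected and $\lambda\ge\lambda(S^*_n)$, we conclude that $G\cong S^*_n$. So $G$ is not a counterexample, and the theorem can fail for only finitely many $k$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
We have $\Phi(2k)=k(3k+2-n)$ and $\Phi(2k+1)-1=k(3k+5-n)+1$. By \eqref{eq:Phi}, $\lambda(S_n^*)>t-2$ holds exactly when $n\ge3k+3$ for even $t$, and exactly when $n\ge3k+6$ for odd $t$. In these ranges Theorem \ref{thm:main} gives (a) and (b). For smaller $n$, the graph $K_{t-1}$ together with isolated vertices is a counterexample. For the last assertion, choose $C\ge6$ larger than the thresholds in Theorem \ref{thm:CDT} for the finitely many $k<k_0$.
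\end{proof}

\section{Conclusion}

For $k\ge k_0$ we have determined, at every order, the largest spectral radius of a graph that misses a tree on $2k+2$ or $2k+3$ vertices. In particular, for large $t$ the average degree in the Erd\H{o}s--S\'os theorem can be replaced by the spectral radius exactly when $n\le(3t-2)/2$ for even $t$, and $n\le(3t+1)/2$ for odd $t$.

Our proof does not cover small $k$, and the regularity lemma makes $k_0$ very large. So the finitely many pairs $(n,k)$ left by Theorems \ref{thm:CDT} and \ref{thm:main} remain open. We conjecture that Theorem \ref{thm:main} holds for every $k\ge2$.

\end{document}
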